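\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\GG}{\mathcal G}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title[Lee--Yang zeros and the computational threshold]{Lee--Yang zeros and the computational threshold of spin systems in a complex field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
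We show that the Lee--Yang zeros of the antiferromagnetic Ising model locate its computational transition on graphs of large bounded degree. For edge weights close to $1$ and fields off the real line and the unit circle, the partition function has an FPTAS until the degree is large enough for zeros to approach the field, and is \#P-hard to approximate once they surround it. On average over the field, only a bounded number of degrees is left undecided. No connectivity of the zero-free locus is assumed. The same holds for every non-degenerate $q$-state spin system, with a window of the order of the square root of the degree, and the threshold is exact for graphs with bounded total coupling at each vertex.
\end{abstract}

\maketitle

\section{Introduction}

The complex zeros of a partition function mark the parameters at which a model can undergo a phase transition. They are also expected to mark the parameters at which the partition function becomes hard to approximate. One half of this expectation rests on the interpolation method \cite{Bar16,PaR17}, which gives an efficient algorithm on bounded degree graphs at any parameter that can be joined to a trivial one inside an open zero-free set. The other half rests mainly on models whose zeros are governed by a recursion on trees. In this paper we prove both halves, for large degrees and up to a narrow window, in models where neither a zero-free path nor a reduction to trees is known.

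Our principal example is the Ising model. For a simple graph $G=(V,E)$ its partition function is
\[
Z_G(\lambda,b)=\sum_{U\subseteq V}\lambda^{|U|}b^{|\delta(U)|},
\]
where $\delta(U)$ is the set of edges between $U$ and $V\setminus U$. We fix $b>0$, write $\GG_\Delta$ for the graphs of maximum degree at most $\Delta$, and write $\ZZ_\Delta$ for the set of all their zeros $\lambda$.

An \emph{FPTAS} is a deterministic algorithm that computes $Z_G$ with relative error $\varepsilon$ in time polynomial in $1/\varepsilon$ and the size of the input. We say that \emph{approximation is \#P-hard} if finding $|Z_G|$ within a factor $1.01$ and finding $\arg Z_G$ within $\pi/3$ are both \#P-hard, even under the promise that $Z_G\ne0$. In statements about complexity, vertex weights lie in $\mathbb Q(i)$ and edge weights lie in $\mathbb Q$.

In the ferromagnetic case $b<1$ the zeros lie on the unit circle $\mathbb S^1$ \cite{LY52}. There is an FPTAS off $\overline{\ZZ_\Delta}$ \cite{LSS19,PeR20}, and \#P-hard parameters are dense in $\overline{\ZZ_\Delta}$ for $\Delta\ge3$ \cite{BGPR22}. For the independence polynomial the following was proved by de Boer, Buys, Guerini, Peters and Regts, building on \cite{BGGS20}.

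\begin{theorem}[\cite{dBB21}]
For $\Delta\geq3$, every zero of the independence polynomial of a graph in $\GG_\Delta$ is a limit of parameters at which approximating its modulus on $\GG_\Delta$ is \#P-hard.
\end{theorem}

Interpolation gives a converse only on the zero-free component containing $0$, and it is conjectured in \cite{dBB21} that there are no other components. Hardness at certain zeros of the Ising model without field, with complex $b$, was obtained in \cite{GGH22}.

Much less is known in the antiferromagnetic case $b>1$. For positive $\lambda$ the computational threshold is the uniqueness threshold of the regular tree \cite{SST14,SS14}. For complex $\lambda$ we have the following results of Peters and Regts and of Bencs, Buys, Guerini and Peters.

\begin{theorem}[\cite{PeR20,BBGP19}]
Let $\Delta\ge3$ and $1<b<\frac{\Delta}{\Delta-2}$. There are angles $0<\theta_0<\theta_3<\pi$ such that $\ZZ_\Delta$ avoids the sector $|\arg\lambda|<\theta_0$ and is dense in the arc $\{e^{i\theta}:\theta_0\le\theta\le\theta_3\}$. The zeros of Cayley trees of down-degree $\Delta-1$ are nowhere dense in this arc.
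\end{theorem}

Thus Cayley trees do not determine the zero locus. It is not clear that arbitrary trees do, since the self-avoiding walk tree of a graph \cite{Wei06} has leaves with fixed spins. We will relate the zeros to complexity without describing them.

Let $\Delta_c(\lambda)$ be the least $\Delta$ with $\lambda\in\overline{\ZZ_\Delta}$, or $\infty$ if there is none. Given a radius $\rho>0$, put
\[
\Delta^-(\lambda)=\inf_{|w|<\rho}\Delta_c(\lambda e^w),\qquad
\Delta^+(\lambda)=\sup_{|w|<\rho}\Delta_c(\lambda e^w).
\]

\begin{theorem}\label{thm:ising}
Let $K\subset\C\setminus(\mathbb R\cup\mathbb S^1)$ be compact. There are constants $C,C'$ such that the following holds for all sufficiently small $\tau=\log b>0$, with $\rho=C\tau$.
\begin{enumerate}
\item {\bf Approximation before the zeros.} If $\lambda\in K$ and $\Delta\le\Delta^-(\lambda)-C$, then $Z_G(\lambda,b)$ has an FPTAS on $\GG_\Delta$.
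\item {\bf Hardness after the zeros.} If $\lambda\in K$ and $\Delta\ge\Delta^+(\lambda)+C$, then approximation of $Z_G(\lambda,b)$ on $\GG_\Delta$ is \#P-hard.
\item {\bf Bounded window.} On $K$ we have $1/C'\le\tau\Delta^-\le\tau\Delta^+\le C'$, and
\[
\int_K(\Delta^+-\Delta^-)\,d\mathrm{Area}\le C'.
\]
\end{enumerate}
\end{theorem}

The threshold degree $\Delta_c$ therefore tends to infinity as $b\to1$, while outside a set of area $\varepsilon$ the computational transition occurs within $C+C'/\varepsilon$ of it. Alternatively, let $X_\Delta\subset K$ be the set where neither (1) nor (2) applies. Off $X_\Delta$ there is an FPTAS if $\lambda\notin\overline{\ZZ_\Delta}$ and approximation is \#P-hard if $\lambda\in\overline{\ZZ_\Delta}$, and $\sum_\Delta\mathrm{Area}(X_\Delta)$ is bounded independently of $b$.

Most of the proof applies to general spin systems. Let $q\ge2$ and let $\Phi$ be a symmetric $q\times q$ matrix of non-negative integers. We assume that $\Phi$ is \emph{non-degenerate}, meaning that the form $x^T\Phi y$ is non-degenerate on $\one^\perp=\{x\in\C^q:\sum x_i=0\}$. This includes the ferromagnetic and antiferromagnetic Potts models. We write fields additively, as elements of $\hh=\{h\in\C^q:h_q=0\}$ with the maximum norm. Products, exponentials and logarithms of vectors are taken entrywise. For fields $z_v\in\hh$ and couplings $t_e$ let
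\[
Z_G(\mathbf z,\mathbf t)=\sum_{\sigma:V\to\{1,\dots,q\}}\exp\Big(\sum_{v\in V}z_{v,\sigma(v)}+\sum_{vw\in E}t_{vw}\Phi_{\sigma(v)\sigma(w)}\Big).
\]
Unless stated otherwise all fields equal $h$ and all couplings equal $\tau>0$. The vertex and edge weights are $e^h$ and $b=e^\tau$. The Ising model is the case $\Phi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\hh\cong\C$, $\lambda=e^h$. We define $\ZZ_\Delta\subset\hh$, $\Delta_c$ and $\Delta^\pm$ as before, using the open balls $B(h,\rho)\subset\hh$.

Let $\hh^*=\{h\in\hh:\sum e^{h_i}\neq0\}$ and $p(h)=e^h/\sum e^{h_i}$. We call $h\in\hh^*$ \emph{generic} if, for $a=\Phi p(h)$, the $q^2$ numbers $a_i+\overline{a_j}$ are distinct. The generic fields form an open set of full measure. For the Ising model $a_1-a_2=(1-\lambda)/(1+\lambda)$, so that generic means $\lambda\notin\mathbb R\cup\mathbb S^1$.

\begin{theorem}\label{thm:general}
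Let $K$ be a compact set of generic fields and let $\beta>0$. There are constants $C,C'$ such that the following holds for all sufficiently small $\tau>0$, with $\rho=C\sqrt\tau$.
\begin{enumerate}
\item If $h\in K$ and $\Delta\le\Delta^-(h)-C/\sqrt\tau$, then there is an FPTAS on $\GG_\Delta$.
\item If $h\in K$ and $\Delta\ge\Delta^+(h)+C/\sqrt\tau$, then approximation on $\GG_\Delta$ is \#P-hard.
\item On $K$ we have $\tau\Delta^-\ge1/C'$, and
\[
\int_K\big(\min(\Delta^+,\beta/\tau)-\min(\Delta^-,\beta/\tau)\big)\,d\mathrm{Vol}\le C'/\sqrt\tau .
\]
\end{enumerate}
\end{theorem}

The window closes when the degree is replaced by its continuous analogue. Let $\WW_\beta$ be the class of graphs with couplings $t_e\ge0$ such that $\sum_{e\ni v}t_e\le\beta$ at every vertex. Let $\ZZ_\WW\subset\hh\times(0,\infty)$ be the closure of the set of pairs $(h,\beta)$ for which $h$ is a zero of a member of $\WW_\beta$.

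\begin{theorem}\label{thm:weighted}
Let $h$ be generic and let $\beta>0$.
\begin{enumerate}
\item If $(h,\beta)\notin\ZZ_\WW$, then there is an FPTAS on $\WW_\beta\cap\GG_\Delta$ for every $\Delta$.
\item If $(h,\beta)$ is an interior point of $\ZZ_\WW$, then approximation on $\WW_\beta\cap\GG_\Delta$ is \#P-hard for some $\Delta$.
\item If $(h,\beta)\in\ZZ_\WW$, then it is a limit of interior points. The boundary of $\ZZ_\WW$ has measure zero.
\end{enumerate}
\end{theorem}

\begin{remark}
For uniform couplings these results fall short of an exact dichotomy at each fixed degree. They do not cover edge weights far from $1$, they give no formula for $\Delta_c$, and they do not decide whether the zero-free locus has additional components. What they show is that such components are no obstacle to approximation, outside the stated window.
\end{remark}

The idea is to reserve a few edges at every vertex. In section~\ref{sec:trees} we attach trees along these edges and show that they simulate an open set of fields, independently at each vertex. Absence of zeros near one field then gives a zero-free polydisc. In section~\ref{sec:interp} we use this polydisc to switch on the edges one matching at a time, which yields a zero-free path in the couplings. This costs $O(\tau^{-1/2})$ reserved edges, and in section~\ref{sec:ising} we reduce the cost to a constant for the Ising antiferromagnet. Section~\ref{sec:hard} turns a zero into a hardness reduction. The three theorems are proved in section~\ref{sec:proofs}.

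\subsection{Effective fields and messages}

For $x\in\C^q$ write $[x]=x-x_q\one\in\hh$. Non-degeneracy says that $Y\mapsto[\Phi Y]$ is an isomorphism from $\one^\perp$ onto $\hh$. Hence
\[
g(z)=[\Phi p(z)]
\]
is locally biholomorphic on $\hh^*$. Let $A$ be the matrix with entries $e^{\tau\Phi_{ij}}$.

The \emph{root vector} of a rooted graph is the vector $Y\in\C^q$ whose $i$-th entry is the part of $Z_G$ in which the root has spin $i$. Joining the root by an edge to a vertex $v$ of another graph multiplies the weight vector of $v$ by $AY$. If $Y$ is a non-zero multiple of $e^z$, we call $z$ an \emph{effective field}. For $z$ in a compact subset of $\hh^*$ and small $\tau$, the effect on the other graph is then to add the \emph{message}
\begin{equation}\label{eq:message}
u(z)=[\log Ap(z)]=\tau g(z)+O(\tau^2)
\end{equation}
to the field at $v$, and to multiply the partition function by a non-zero number. For a tree $T$ whose root has subtrees $T_i$ we obtain
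\begin{equation}\label{eq:rec}
z_T=h+\sum_i u(z_{T_i}).
\end{equation}
For the Ising model this is the logarithm of the recursion used in \cite{PeR20,BBGP19}.

Graphs with a nearly vanishing partition function send much stronger messages. For $Y\in\one^\perp$, $s\in\C$ and a standard basis vector $e_j$,
\begin{equation}\label{eq:strong}
\tau^{-1}A(Y+\tau se_j)=\Phi Y+s\one+O\big(\tau(|Y|+|s|)\big).
\end{equation}
The main term is an isomorphism $\one^\perp\times\C\to\C^q$. So $A$ is invertible for small $\tau$, and as $\tau\to0$ the map $\tau A^{-1}$ converges to the map $x\mapsto Y(x)$, where $Y(x)\in\one^\perp$ is determined by $[\Phi Y(x)]=[x]$.

\section{Pendant trees}\label{sec:trees}

In sections \ref{sec:trees}--\ref{sec:hard} we fix a generic field $h_*$ and a number $\beta_0>0$. Constants may depend on these and on $\Phi$.

\begin{lemma}\label{lem:thin}
There are a connected open set $\Omega\subset\hh$ containing $0$ and $h_*$, a compact set $L\subset\hh^*$, and constants $M_0>0$ and $s_0\in(0,\beta_0]$ with the following property. Call a rooted tree \emph{thin} if every vertex has at most $s_0/\tau-1$ children. For small $\tau$ and all $h\in\Omega$, every thin tree has an effective field $z_T(h)\in L$, and $|u(z_T(h))|\le M_0\tau$. The function $z_T$ is holomorphic, and $z_T(0)$ is real.
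\end{lemma}

\begin{proof}
The set $\hh^*$ is connected, being the complement of a complex hypersurface. Choose $\Omega\Subset\hh^*$, and choose $r>0$ so that the closed $r$-neighborhood $L$ of $\Omega$ lies in $\hh^*$. By \eqref{eq:message} we have $|u|\le M_0\tau$ on $L$ for some $M_0$. With $s_0=\min(\beta_0,r/M_0)$ the claims follow from \eqref{eq:rec} by induction.
\end{proof}

Next we show that the messages of thin trees are dense in a ball of radius comparable to $\tau$. The last step, covering a ball by contracting images of itself, follows \cite{BGGS20}.

\begin{proposition}\label{prop:cover}
There are a ball $N\subset\Omega$ around $h_*$ and a ball $B=B(\gamma,c)\subset\hh$ such that the following holds for small $\tau$. For all $h\in N$ and $w\in\tau B$ there are a point $z\in L$ with $u(z)=w$ and thin trees $T_1,T_2,\dots$ with
\[
|z_{T_m}(h)-z|\le2^{-m},\qquad |u(z_{T_m}(h))-w|\le2^{-m}.
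\]
For fixed $h,\tau,w$ with $e^h,e^\tau,e^w$ algebraic, $T_m$ can be computed in time polynomial in $m$.
\end{proposition}

\begin{proof}
We first claim that the curve $\psi(s)=g(h_*+sg(h_*))$, $0<s<s_0/2$, lies in no real affine hyperplane of $\hh$. Put $\lambda=e^{h_*}$ and $a=\Phi p(h_*)$. Then $\psi(s)$ is the image of $\lambda e^{sa}/\sum_j\lambda_je^{sa_j}$ under an affine isomorphism from $\{\sum p_i=1\}$ to $\hh$. If the claim fails, there is a non-constant vector $\xi\in\C^q$ with
\[
\re\frac{\sum_i\xi_i\lambda_ie^{sa_i}}{\sum_j\lambda_je^{sa_j}}=0,
\qquad\text{that is,}\qquad
\sum_{i,j}(\xi_i+\overline{\xi_j})\lambda_i\overline{\lambda_j}\,e^{s(a_i+\overline{a_j})}=0,
\]
for all these $s$. The exponents are distinct, so $\xi_i=-\overline{\xi_j}$ for all $i,j$. Then $\xi$ is constant, a contradiction.

Let $n=2q-2$. By the claim there are $n$ tangent vectors of $\psi$ forming a real basis of $\hh$. The inverse function theorem gives a ball $B(x,2r)$ that is contained in
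\[
\Big\{\sum_{j=1}^n g(h+s_jg(h)) : 0<s_j<s_0/2\Big\}
\]
for every $h$ near $h_*$. A star with $\lfloor s/\tau\rfloor$ leaves has message $\tau g(h+sg(h))+O(\tau^2)$. Hence every point of $\tau B(x,2r)$ is within $\delta=O(\tau^2)$ of a sum of $n$ messages of stars. It follows that for $y\in\tau B(x,r)$ and every $\ell\ge1$, the point $\ell y$ is within the same distance $\delta$ of a sum of $\ell n$ such messages. Indeed, choose each new group of $n$ stars to approximate $y$ minus the error made so far, which is a point of $\tau B(x,2r)$.

Put $\sigma=s_0/(2n)$, $\ell=\lfloor\sigma/\tau\rfloor$, $z_*=h_*+\sigma x$ and $R=\min(\sigma r/4,1)$. Let $\Xi$ be the finite set of effective fields of thin trees that consist of a root joined to $\ell n$ stars. For $h$ in a small ball $N$ and small $\tau$, every point of $B(z_*,3R)$ is within $\delta$ of $\Xi$. Since $\Xi\subset L$, letting $\tau\to0$ shows that $B(z_*,3R)\subset L$.

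Let $\gamma=g(z_*)$. As $u/\tau\to g$ and $g$ is locally biholomorphic, there is $c>0$ such that $u(B(z_*,R))\supset\tau B(\gamma,c)$ for small $\tau$. Moreover, $u$ is $\frac12$-Lipschitz on $B(z_*,2R)$. Given $w\in\tau B$, pick $z\in B(z_*,R)$ with $u(z)=w$, and pick $\xi_1\in\Xi$ within $c\tau/2$ of $z-\tau\gamma$. Then $z=\xi_1+u(z^{(1)})$ for some $z^{(1)}\in B(z_*,R)$. Repeating this gives
\[
z=\xi_1+u\big(\xi_2+u(\cdots\xi_m+u(z^{(m)})\cdots)\big).
\]
Join the roots of the trees belonging to $\xi_1,\dots,\xi_m$ in a path. The result $T_m$ is thin, and its effective field is given by the same expression with $u(z^{(m)})$ omitted. This omission is an error of at most $M_0\tau\le R/2$, which is at least halved at each step.

Finally, $e^{z^{(j)}}$ is proportional to $A^{-1}e^{z^{(j-1)}-\xi_j}$. Up to scalars these vectors are therefore obtained from $e^w$ by applying $O(m)$ matrices from a fixed finite set, and they can be computed exactly in polynomial time. Each choice of $\xi_j$ requires $z^{(j-1)}$ only to a fixed precision.
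\end{proof}

We keep the notation $N,B,\gamma,c$, and we assume from now on that $\tau$ is small enough for Lemma~\ref{lem:thin} and Proposition~\ref{prop:cover}.

\begin{proposition}\label{prop:zeros}
Let $h\in N$, let $G$ be a graph with non-negative couplings, and let $k_v\ge0$ be integers. Suppose that $Z_G(\mathbf z,\mathbf t)=0$ for some fields $z_v\in h+k_v\tau B$. Then $h$ is a limit of zeros of graphs obtained from $G$ by joining $k_v$ thin trees to each vertex $v$.
\end{proposition}

\begin{proof}
Write $z_v=h+k_vw_v$ with $w_v\in\tau B$, and join to $v$ exactly $k_v$ copies of the tree $T_{v,m}$ given by Proposition~\ref{prop:cover} for $w_v$. At a field $h'\in\Omega$ the resulting partition function is a non-zero multiple of
\[
F_m(h')=Z_G\big((h'+k_vu(z_{T_{v,m}}(h')))_{v},\mathbf t\big).
\]
By Lemma~\ref{lem:thin} and Montel's Theorem we may assume that the messages converge locally uniformly on $\Omega$. Then $F_m\to F$ with $F(h)=0$. The limiting fields at $h'=0$ are real, so $F(0)>0$. Since $\Omega$ is connected, Hurwitz's Theorem gives zeros of the $F_m$ converging to $h$.
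\end{proof}

\begin{definition}
A pair $(h,\Delta)$ is \emph{$r$-stable} if $Z_G(\mathbf z,\tau)\ne0$ for all $G\in\GG_\Delta$ and all choices of fields $z_v\in B(h,r)$.
\end{definition}

The vertices of an attached thin tree have degree at most $\beta_0/\tau$, so we obtain:

\begin{corollary}\label{cor:stable}
Let $h\in N$, $k\ge1$ and $\tau(\Delta+k)\ge\beta_0$. If $h\notin\overline{\ZZ_{\Delta+k}}$, then $(h+k\tau\gamma,\Delta)$ is $ck\tau$-stable.
\end{corollary}

\section{Interpolation along matchings}\label{sec:interp}

The following lemma, a variant of the contraction of Asano and Ruelle \cite{Asa70,Rue71}, exchanges freedom in the fields for freedom in a coupling.

\begin{lemma}\label{lem:pair}
There is $\kappa\in(0,1)$, depending only on $\Phi$, with the following property. Let $F(\mathbf z,\mathbf t)$ be obtained from $Z_G(\mathbf z,\mathbf t)$ by multiplying each term by an arbitrary complex constant. Fix $\mathbf z,\mathbf t$, an edge $e=vw$ and $r\in(0,1]$. If $F\neq0$ whenever $z_v$ and $z_w$ are changed by less than $r$, then $F\neq0$ whenever $t_e$ is changed by a complex number of modulus at most $\kappa r^2$.
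\end{lemma}

\begin{proof}
Let $P_{ij}F$ be the sum of the terms with $\sigma(v)=i$ and $\sigma(w)=j$. Multiply the weights of spin $i$ at $v$ and of spin $j$ at $w$ by $1+\zeta$, where $|\zeta|\le r/2$. Up to a non-zero scalar this changes both fields by less than $r$. It multiplies $F$ by a polynomial $1+\alpha\zeta+P_{ij}\zeta^2$, which therefore has no roots with $|\zeta|\le r/2$. Hence $|P_{ij}|\le4/r^2$. Adding $t$ to $t_e$ multiplies $F$ by $1+\sum_{i,j}P_{ij}(e^{t\Phi_{ij}}-1)$, and this is non-zero for $|t|\le\kappa r^2$ if $\kappa$ is small.
\end{proof}

We use the method of \cite{Bar16,PaR17} in the following form. Note that $Z_G$ is a polynomial in the edge weights $b_e=e^{t_e}$.

\begin{lemma}\label{lem:barvinok}
Fix $h\in\hh^*$, $\Delta$, $D$ and $\eta>0$. Suppose we are given $G\in\GG_\Delta$ and edge weights $b_e(\zeta)\in\mathbb Q(i)[\zeta]$ of degree at most $D$ with $b_e(0)=1$, such that the partition function $f(\zeta)$ has no zeros with $|\zeta|\le1+\eta$. Then there is an FPTAS for $f(1)$.
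\end{lemma}

\begin{proof}
The degree of $f$ is $O(|E|)$. Factoring $f$ shows that it suffices to compute $m=O(\log(|E|/\varepsilon))$ Taylor coefficients of $\log(f/f(0))$. For $S\subset E$ let $f_S$ be the corresponding polynomial of $(V,S)$, normalized by $f_S(0)=1$, and put
\[
\varphi_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\log f_{S'}.
\]
Then $\log f_E=\sum_S\varphi_S$, and $\varphi_S=0$ unless $S$ is connected. As a power series in the variables $b_e-1$, the function $\varphi_S$ is divisible by $\prod_{e\in S}(b_e-1)$, so $\varphi_S=O(\zeta^{|S|})$. Only the $|E|\Delta^{O(m)}$ connected sets with at most $m$ edges contribute, and each is handled by direct summation in $2^{O(m)}$ arithmetic operations.
\end{proof}

We also recall from \cite[Lemma 2.2.3]{Bar16} that for every complex neighborhood of $[0,1]$ there is a polynomial that fixes $0$ and $1$ and maps some disc $|\zeta|\le1+\eta$ into that neighborhood. Its coefficients may be taken rational.

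\begin{lemma}\label{lem:matching}
Suppose that for some $r\in(0,1]$ we have $Z_G(\mathbf z,\mathbf t)\neq0$ whenever $G\in\GG_\Delta$, all $z_v$ lie in $B(h,r)$, the couplings on some matching lie in $[0,\tau]$, and all other couplings equal $\tau$. Then $Z_G(h,\tau)$ has an FPTAS on $\GG_\Delta$.
\end{lemma}

\begin{proof}
Partition the edges greedily into $2\Delta$ matchings and give those in the $j$-th matching the weight $b_j$. Let $\Gamma\subset\C^{2\Delta}$ be the path that raises $b_1,b_2,\dots$ from $1$ to $b$, one after the other. Edges of weight $1$ can be deleted, so the hypothesis applies at every point of $\Gamma$. Apply Lemma~\ref{lem:pair} to each edge in turn, each time using up $r/(2\Delta)$ of the radius at its endpoints. We obtain a neighborhood of $\Gamma$, independent of $G$, on which the partition function with field $h$ does not vanish.

By Weierstrass approximation this neighborhood contains a polynomial path on $[0,1]$ with the same endpoints and rational coefficients. Precomposing it with the polynomial recalled above, we can apply Lemma~\ref{lem:barvinok}.
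\end{proof}

\begin{proposition}\label{prop:alg}
Let $C_1=2/\sqrt\kappa$ and $C_1\sqrt\tau\le1$. If $(h,\Delta)$ is $C_1\sqrt\tau$-stable, then there is an FPTAS on $\GG_\Delta$.
\end{proposition}

\begin{proof}
Let $r=\sqrt{\tau/\kappa}$. With coupling $0$ on a matching, $Z_G$ does not vanish for fields in $B(h,2r)$. Apply Lemma~\ref{lem:pair} with radius $r$ to each edge of the matching. Since $\kappa r^2=\tau$ and these edges are disjoint, the hypothesis of Lemma~\ref{lem:matching} follows.
\end{proof}

\section{The antiferromagnetic Ising model}\label{sec:ising}

In this section we consider only the Ising model, and we reduce the required radius from $\sqrt\tau$ to $\tau$. Here $\hh=\C$ and $g(z)=-\tanh(z/2)$, with set of poles $\Pi=\pi i+2\pi i\mathbb Z$.

\begin{lemma}\label{lem:upper}
After shrinking $N$, there is $\beta_1>\beta_0$ such that $\tau\Delta_c\le\beta_1$ on $N$ for small $\tau$.
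\end{lemma}

\begin{proof}
The real parts of $z$ and $g(z)$ have opposite signs, and $\re h_*\neq0$. So for some $s>0$ the real parts of $h_*$ and $h_*+sg(h_*)$ have opposite signs. For $h$ near $h_*$, the messages of a leaf and of a star with $\lfloor s/\tau\rfloor$ leaves then have real parts of opposite signs and of size comparable to $\tau$.

Let $k=\lceil4/(c\tau)\rceil$, so that the disc $h+k\tau B$ has radius at least $4$. Adding $O(1/\tau)$ of these messages moves its center to within $O(\tau)$ of the imaginary axis, after which it meets $\Pi$. A root joined to the corresponding leaves or stars therefore has vanishing partition function for some field in $h+k\tau B$. Apply Proposition~\ref{prop:zeros}, with $k_v=k$ at the root and $k_v=0$ elsewhere.
\end{proof}

\subsection{A uniform bound on the marginals}

Let $P_v$ be the fraction of $Z_G$ that comes from configurations with $\sigma(v)=1$. Stability with radius $r$ immediately gives $P_v=O(1/r)$. We need a bound that does not depend on $r$.

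\begin{lemma}\label{lem:apriori}
There are constants $C_2,M_1$ with the following property. Let $h\in N$, $\beta_0\le\tau\Delta\le\beta_1$ and $C_2\tau\le r\le1/C_2$. If $(h,\Delta)$ is $r$-stable, then $|P_v|\le M_1$ for all $G\in\GG_\Delta$, all vertices $v$ and all fields in $B(h,r/3)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $r\to0$, $\tau/r\to0$, $\tau\Delta\to\beta>0$ and $|P_v|\to\infty$. We suppress its index, and $o(1)$ refers to this sequence.

Consider a rooted graph in $\GG_\Delta$ with fields in $B(h,r/2)$, and let $R=Y_1/Y_2\in\widehat\C$ be the ratio at its root. Stability gives $Re^w\ne-1$ for $|w|<r/2$, so its message is well defined and satisfies
\[
\log\frac{R+b}{bR+1}=2\artanh\Big(\frac{b-1}{b+1}\cdot\frac{1-R}{1+R}\Big)=O(\tau/r)=o(1).
\]
Let $U$ consist of $0$ and the messages of all such graphs with root degree less than $\Delta$. Write $\Sigma_m=h+U+\dots+U$, with $\lfloor m\rfloor$ summands $U$. These sets increase with $m$, and
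\begin{equation}\label{eq:facts}
\Sigma_\Delta\cap\Pi=\emptyset,\qquad u(\Sigma_{\Delta-1})\subset U,\qquad \tau B\subset U.
\end{equation}
The first two facts follow by joining graphs to a new root. For the third, take a tree $T_m$ from Proposition~\ref{prop:cover} and add $z-z_{T_m}$ to the field at its root.

Now take the vertex $v$ with $|P_v|\to\infty$. Fixing its spin amounts to deleting $v$ and shifting the fields of all its neighbors by $-\tau$ or by $\tau$. As in \cite{Wei06}, switch the neighbors from one shift to the other one at a time. Each switch contributes a factor $(R+b)/(bR+1)$, where $R$ is the ratio at that neighbor in $G-v$ with fields in $B(h,r/2)$. So $v$ has an effective field in $z_v-h+\Sigma_\Delta$. It follows that there are points $z\in\Sigma_\Delta$ whose distance to $\Pi$ tends to $0$. We will contradict \eqref{eq:facts} in three steps.

\emph{Step 1: freeing summands.} By the Shapley--Folkman Lemma \cite{Sta69}, a sum of $m$ points of the convex hull of a planar set $U$ can be rewritten so that all but two of the summands lie in $U$. Since $(z-h)/\Delta$ lies in this convex hull, there are points
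\begin{equation}\label{eq:zs}
z_s=z+s(h-z)+o(1)\in\Sigma_{(1-s)\Delta},
\end{equation}
uniformly in $s\in(0,1)$. In particular $|\re z_s|\le s|h|+o(1)$.

After passing to a subsequence, there is $L_0$ such that for every fixed $s\in(0,\frac12)$ the set $\Sigma_{(1-s)\Delta}$ eventually contains a point within $L_0s$ of some $\alpha\in\Pi$. Indeed, if $z$ stays bounded we take $z_s$. If $|\im z|\to\infty$ we take $z_{s'}$, with $s'\in[s,2s]$ chosen so that $\im(z+s'(h-z))$ is an odd multiple of $\pi$.

\emph{Step 2: producing large vertical messages.} Fix a small $s$. The constants below do not depend on it. Adding $\lfloor s\Delta/2\rfloor$ elements of $\tau B$ gives
\[
B(\alpha+\zeta,c_1s)\subset\Sigma_{(1-s/2)\Delta},\qquad c_1s\le|\zeta|\le L_1s,
\]
where the lower bound holds because the disc avoids $\alpha$. For $c_1s/4\le|\omega|\le3L_1s$, equation \eqref{eq:message} gives
\begin{equation}\label{eq:pole}
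u(\alpha+\omega)=-\frac{2\tau}{\omega}\big(1+O(s^2)+o(1)\big).
\end{equation}
Now add $\lfloor|\zeta|^2/(2\tau)\rfloor\le s\Delta/4$ copies of $u(\alpha+\zeta)\in U$. This translates the disc by $-\overline\zeta+O(s^3)+o(1)$. With $y=2\im\zeta$ we get
\[
B(\alpha+iy,c_1s/2)\subset\Sigma_{\Delta-1},\qquad c_1s/2\le|y|\le2L_1s,
\]
again because the disc avoids $\alpha$. Apply \eqref{eq:pole} with $\omega=iy(1+\xi)$, where $|\xi|\le c_1/(8L_1)$. By Rouch\'e's Theorem and \eqref{eq:facts} there is $c_2>0$ with
\[
\frac{2i\tau}{y}B(1,c_2)\subset U.
\]

\emph{Step 3: reaching a pole.} Let $s''=5\pi L_1s/\beta$. By \eqref{eq:zs} there are $\alpha'\in\Pi$ and $\ell\in[2\pi,4\pi]$ with $\alpha'-z_{s''}=i\ell\,\mathrm{sgn}(y)+O(s)$. Add to $z_{s''}$ exactly $\lfloor\ell|y|/(2\tau)\rfloor\le s''\Delta$ of the messages found in Step 2. We see that $\Sigma_\Delta$ contains the disc
\[
z_{s''}+i(\ell+o(1))\,\mathrm{sgn}(y)\,B(1,c_2).
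\]
For small $s$ this disc contains $\alpha'$, contradicting \eqref{eq:facts}.
\end{proof}

\subsection{From two edge weights to an interval}

\begin{proposition}\label{prop:algising}
There is a constant $C_3$ such that the following holds for small $\tau$. If $h\in N$, $\beta_0\le\tau\Delta\le\beta_1$ and $(h,\Delta)$ is $C_3\tau$-stable, then there is an FPTAS on $\GG_\Delta$.
\end{proposition}

\begin{proof}
Put $M=2M_1+2M_1^2$, choose $C_3\ge\max(C_2,12)$ with $\kappa C_3^2>1024M$, and let $r=C_3\tau$. For a pair of vertices $e=vw$, let $Q_e$ be the fraction of $Z_G$ that comes from configurations with $\sigma(v)\ne\sigma(w)$. The fraction with $\sigma(v)=\sigma(w)=1$ equals $P_vP'_w$, where $P'_w$ is computed in $G-v$ with some fields shifted by $-\tau$. Lemma~\ref{lem:apriori} therefore gives $|Q_e|\le M$ for $G\in\GG_\Delta$ and fields in $B(h,r/4)$.

Let $e_1,\dots,e_m$ be a matching in $G\in\GG_\Delta$. Give these edges weights $b_1,\dots,b_m$ and all other edges weight $b$. We prove the following statement by induction on $j$.

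\smallskip
\noindent$(S_j)$ \emph{Suppose that $b_i\in[1,b]$ for $i\le j$ and $b_i\in\{1,b\}$ for $i>j$, and that the fields lie in $B(h,r/8)$ at the endpoints of $e_1,\dots,e_j$ and in $B(h,r/4)$ elsewhere. Then $Z_G\ne0$, and $|Q_{e_i}|\le M$ for all $i>j$.}
\smallskip

We have just proved $(S_0)$, and $(S_m)$ implies the proposition by Lemma~\ref{lem:matching}. Assume $(S_{j-1})$, and fix all parameters as in $(S_j)$ except for $x=b_j$. Since
\[
Z_G(x)=Z_G(1)\big(1+(x-1)Q_{e_j}(1)\big),
\]
we have $Z_G\neq0$ on $B(1,1/M)$, which contains $[1,b]$ for small $\tau$.

Let $i>j$ and $|\omega|>M$. The function $F=(\omega-Q_{e_i})Z_G$ has the form required in Lemma~\ref{lem:pair}. For $x\in\{1,b\}$ it remains non-zero when the fields at the endpoints of $e_j$ change by less than $r/8$. Hence $F\neq0$ when $x$ is within $\delta=\kappa r^2/128$ of $1$ or of $b$. As $\omega$ was arbitrary, $|Q_{e_i}|\le M$ on these two discs.

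Suppose that $|Q_{e_i}(x_0)|>M$ for some $x_0\in[1,b]$. Then $Q_{e_i}$ is a M\"obius transformation of $x$, and its pole, which may be $\infty$, has distance at least $1/(2M)$ from $x_0$. The set $\{|Q_{e_i}|>M\}$ is a disc in the Riemann sphere containing both points. It therefore contains a Euclidean disc of radius $R=1/(4M)$ that contains $x_0$. One of the points $1,b$ has distance at most $\sqrt{R^2+(b-1)^2}$ from the center of this disc, so its distance to the disc is at most
\[
(b-1)^2/(2R)\le8M\tau^2<\delta.
\]
This contradiction proves $(S_j)$.
\end{proof}

\section{Zeros and hardness}\label{sec:hard}

We return to general $\Phi$. To treat weighted graphs at the same time, in this section the \emph{degree} of a vertex $v$ means $\tau^{-1}\sum_{e\ni v}t_e$.

\begin{proposition}\label{prop:hard}
There is $k_0$ such that the following holds for small $\tau$. Let $h\in N$, $k\ge k_0$ and $\tau\Delta\ge\beta_0$. Suppose that $G_0$ has positive couplings and degrees at most $\Delta-k$, and that $Z_{G_0}$ vanishes for some fields in $h+k\tau B(\gamma,c/2)$. Then approximation at the field $h$ is \#P-hard on graphs with degrees at most $\Delta$ whose couplings equal $\tau$ or occur in $G_0$.
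\end{proposition}

If this fails, there is a sequence of counterexamples with $\tau_n\to0$, $k_n\to\infty$ and $h_n\to h_\infty$. We fix such a sequence and show that, along a subsequence, hardness holds for large $n$.

A \emph{network} is a graph with the permitted couplings, together with integers $k_v\ge0$ such that $\deg v+k_v\le\Delta$, and fields $z_v\in h+k_v\tau B$. In a \emph{rooted network} we require $\deg v+k_v\le\Delta-1$ at the root. A non-zero vector is \emph{realized} if it is a multiple of the root vector of a rooted network. These notions depend on $n$.

\subsection{Realizing arbitrary fields}

\begin{lemma}\label{lem:all}
After passing to a subsequence, the following holds. If $y_n\to y\in(\C^*)^q$, then $y_n$ is realized for large $n$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $w\in\hh$ with the following property: for every $\eta>0$ there is $\ell$ such that, for all large $n$, joining $\ell$ suitable rooted networks to a vertex adds to its field a vector within $\eta$ of $w$. The set $\Lambda$ is closed under addition. Put $\varepsilon=\beta_0/2$. Taking $\eta=\varepsilon c/4$ and a new root with $k_v=\lfloor\varepsilon/\tau_n\rfloor$, we find for each $w\in\Lambda$ and all large $n$ that
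\begin{equation}\label{eq:realized}
e^z\text{ is realized for every }z\in h_\infty+w+\varepsilon B(\gamma,c/2).
\end{equation}
It therefore suffices to prove that $\Lambda=\hh$.

Call $Y\in\one^\perp\setminus\{0\}$ \emph{tunable} if there are $Y_n\in\one^\perp$ and $r_n>0$, with $Y_n\to Y$ and $r_n/\tau_n\to\infty$, such that for large $n$ all vectors $e^wY_n$ with $|w|<r_n$ are realized. We claim that then $\C[\Phi Y]\subset\Lambda$. Choose $j$ with $Y_j\ne0$. For fixed $s\in\C$ the vector $Y_n+\tau_nse_j$ is realized for large $n$. Given $\zeta\ne0$ and a large $\ell$, take $s=\ell/\zeta$. By \eqref{eq:strong}, $\ell$ copies of this network add the field
\[
\ell\,[\log(\one+\zeta\Phi Y/\ell)]+o(1).
\]
The first term tends to $\zeta[\Phi Y]$ as $\ell\to\infty$, proving the claim.

We obtain a first tunable vector from $G_0$. Starting from the given zero, let $V'$ be a maximal set of vertices such that $Z_{G_0}$ vanishes identically in the fields on $V'$, the other fields being fixed. There is a vertex $v\notin V'$, since $Z_{G_0}$ is positive at real fields. By maximality we can choose the fields on $V'$ in $h+k\tau B(\gamma,c/2)$ so that the root vector $Y_n$ at $v$ is non-zero, and we still have $Y_n\in\one^\perp$. Assign the integer $k-1$ to $v$ and $k$ to all other vertices. For large $k$ we have $(k-1)\tau B\supset k\tau B(\gamma,3c/4)$, so $e^wY_n$ is realized for $|w|<ck_n\tau_n/4$. Normalizing $Y_n$ and passing to a subsequence gives a tunable vector $Y$.

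The vector $a=[\Phi Y]$ is non-constant. Choose $z\in h_\infty+\varepsilon B(\gamma,c/2)$ such that no non-empty subsum of $\sum e^{z_i}$ vanishes. The entire function $\sum_ie^{z_i+\zeta a_i}$ of $\zeta$ involves at least two distinct exponentials, so it has a zero by Hadamard's Factorization Theorem. Apply \eqref{eq:realized} with $w=\zeta a$ for such a zero. We obtain a fixed open subset of $\C^q$ that meets $\one^\perp$ and is realized for large $n$. Its points in $\one^\perp$ are tunable and span $\one^\perp$. By the claim and non-degeneracy, $\Lambda=\hh$.
\end{proof}

The form $\Phi$ does not vanish on $\one^\perp$, so there are two spins, which we call $1$ and $2$, with $\Phi_{11}+\Phi_{22}\ne2\Phi_{12}$.

\begin{lemma}\label{lem:two}
Let $y_n\to y\in\C^*$. For large $n$, joining $q$ suitable rooted networks to a vertex with field $h_n$ turns its weight vector into a non-zero multiple of $(1,y_n,0,\dots,0)$.
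\end{lemma}

\begin{proof}
If $x_n\to x$, then $\tau_nA^{-1}x_n\to Y(x)$. By Lemma~\ref{lem:all} we can therefore multiply a weight vector by $x_n$, up to a scalar, provided that $x$ avoids the $q$ hyperplanes $Y(x)_i=0$. These contain $\one$, so none of them is a coordinate hyperplane. For each $i\ge3$ we can thus use a fixed factor that vanishes exactly in coordinate $i$. It remains to multiply by a sequence that converges in $(\C^*)^q$. Write it as a product of two sequences, one of which is constant. For a generic choice of that constant, both limits avoid the hyperplanes.
\end{proof}

\subsection{The reduction}

The final search for a sign change or a zero follows \cite{GJ14,GG17}.

\begin{proof}[Proof of Proposition \ref{prop:hard}]
On the spins $1,2$ the matrix $A$ equals $D\left(\begin{smallmatrix}1&\theta\\\theta&1\end{smallmatrix}\right)D$, where $D$ is diagonal and $\theta>0$, $\theta\ne1$. Both $D$ and $\theta$ tend to $1$. We absorb $D$ into the vertex weights. By Lemma~\ref{lem:two}, networks then simulate the Ising model with edge weight $\theta$ on graphs of maximum degree $3$, with vertex weights $(1,y_n)$ from any finite list of sequences converging in $\C^*$.

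A path of length two whose middle vertex has weight $(1,-1)$, respectively $(1,-\theta^2)$, acts on its endpoints by the matrix
\[
(1-\theta^2)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\text{respectively}\qquad
(1-\theta^2)\begin{pmatrix}1+\theta^2&\theta\\\theta&0\end{pmatrix}.
\]
Up to scalars and convergent vertex weights, these are the equality constraint and the constraint defining independent sets. Let $H$ be any graph with vertex activities in $\{1,-2\}$, and let $I(H)$ be its independence polynomial at these activities. Replace each vertex of $H$ by a chain of copies linked by equality constraints, each copy carrying at most one edge of $H$. We obtain a network of polynomial size whose partition function is $c_HI(H)$, with $c_H\neq0$.

Only a finite list of vertex weights is used, independently of $H$. We now fix $n$ so large that all of them are available. The requirements on the finitely many rooted networks involved are polynomial equations in the vectors $e^{z_v}$ with algebraic coefficients, together with open conditions. Algebraic points are dense in a complex variety defined over $\overline{\mathbb Q}$, so we may assume that all $e^{z_v}$ are algebraic. Then $c_H$ is an explicit product of polynomially many numbers from a fixed finite set of non-zero algebraic numbers.

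Next we restore the field $h$ at every vertex $v$, and join to it $k_v$ copies of the tree $T_m$ from Proposition~\ref{prop:cover} that approximates the message $(z_v-h)/k_v$. Both $1/|c_H|$ and the sensitivity of the partition function to the fields are at most exponential in the size of the network. So with $m$ polynomially large we obtain, in polynomial time, a permitted graph $G$ with
\[
Z_G=c'_H\,(I(H)+\epsilon_H),\qquad|\epsilon_H|\le10^{-3}.
\]
The factor $c'_H\ne0$ is $c_H$ times the scalars contributed by the trees, and is computable in polynomial time.

It remains to count the independent sets of a given graph, which is \#P-hard \cite{Val79}. Let $X$ be their number. An isolated vertex of activity $1$ doubles $I$, an isolated vertex of activity $-2$ changes its sign, and a dominating vertex of activity $1$ adds $1$. Every integer $j$ is therefore the value of $I$ on a graph with $O(\log(2+|j|))$ vertices. The join of $H$ and $H'$ has value $I(H)+I(H')-1$. For any odd $t$ we can thus construct $H$ with $I(H)=2X-t$, and then $Z_G\neq0$.

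An approximation of $\arg Z_G$ gives the sign of $2X-t$, and $X$ is found by bisection. An approximation of $|Z_G|$ gives $|2X-t|$ within two percent. Starting from $t=1$, we can then repeatedly increase $t$ so that $2X-t$ stays positive and is at least halved, until it is small enough to be found by rounding.
\end{proof}

\section{The computational threshold}\label{sec:proofs}

We first record the standard zero-freeness at high temperature.

\begin{lemma}\label{lem:KP}
For every compact $L\subset\hh^*$ there is $\beta_0>0$ such that $L\cap\ZZ_\Delta=\emptyset$ whenever $\tau\Delta\le2\beta_0$.
\end{lemma}

\begin{proof}
Expand each edge factor as $1+(A_{ij}-1)$. Then $Z_G/(\sum e^{h_i})^{|V|}$ is a sum over families of vertex-disjoint connected edge sets $S$, with weights $|w(S)|\le(C_0\tau)^{|S|}$. By \cite{KP86} it is non-zero if $\sum_{S:\,v\in V(S)}|w(S)|e^{|V(S)|}\le1$ for every vertex $v$. At most $(O(\Delta))^m$ such sets with $m$ edges contain $v$, so this holds when $\tau\Delta$ is small.
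\end{proof}

\subsection{Proof of Theorems \ref{thm:ising} and \ref{thm:general}}

Put $\omega=1$ for Theorem~\ref{thm:ising} and $\omega=\tau^{-1/2}$ for Theorem~\ref{thm:general}, so that $\rho=C\omega\tau$. Statements (1) and (2) only become weaker when $C$ increases, and we will prove (3) for every $C$. By compactness it suffices to work near one generic field $h_*$.

By Lemma~\ref{lem:KP} there is $\beta_0$ with $\tau\Delta_c>2\beta_0$ near $h_*$. Apply the previous sections with this $\beta_0$, taking $N$ so small that the inequality holds on $N$. Let $N'$ be the concentric ball of half the radius, and let $h\in N'$. For small $\tau$ all fields used below lie in $N$.

Choose an integer $k=O(\omega)$ with $k\ge k_0$ such that $ck\tau\ge C_3\tau$ in the first case, and $ck\tau\ge C_1\sqrt\tau$ in the second. Choose $C$ with $C\omega>(k+1)(1+|\gamma|)$. Then $h\pm k\tau\gamma\in B(h,\rho)$.

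(1) Since the classes $\GG_\Delta$ are nested and $k\tau\to0$, it suffices to consider $\beta_0/\tau\le\Delta<\Delta^-(h)-k$. Then $h-k\tau\gamma\notin\overline{\ZZ_{\Delta+k}}$, so $(h,\Delta)$ is $ck\tau$-stable by Corollary~\ref{cor:stable}. In the Ising case $\tau\Delta\le\beta_1$ by Lemma~\ref{lem:upper}, and Proposition~\ref{prop:algising} applies. In the general case Proposition~\ref{prop:alg} applies.

(2) If $\Delta\ge\Delta^+(h)+k$, then $h+k\tau\gamma\in\overline{\ZZ_{\Delta-k}}$. Hence some graph in $\GG_{\Delta-k}$ has a zero in $h+k\tau B(\gamma,c/2)$, and Proposition~\ref{prop:hard} applies.

(3) The lower bound on $\Delta^-$ holds by the choice of $\beta_0$. For the Ising model the upper bound on $\Delta^+$ is Lemma~\ref{lem:upper}, and in that case we put $\beta=\beta_1$. Let $f=\min(\Delta_c,\beta/\tau)$. Corollary~\ref{cor:stable} shows that for $h',h''\in N$ and $j\ge1$,
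\[
h''\in h'+j\tau B\quad\Longrightarrow\quad f(h')\le f(h'')+j.
\]
Take $j=\lceil\rho/(c\tau)\rceil=O(\omega)$ and $\nu=j\tau\gamma$. For $h'\in B(h,\rho)$ we have $h'\in h-\nu+j\tau B$ and $h+\nu\in h'+j\tau B$, so that
\[
f(h-\nu)-j\le f(h')\le f(h+\nu)+j.
\]
The integrand in (3) is therefore at most $f(h+\nu)-f(h-\nu)+2j$. Its integral over $N'$ is at most
\[
\frac\beta\tau\,\mathrm{Vol}\big((N'+\nu)\setminus(N'-\nu)\big)+2j\,\mathrm{Vol}(N')=O(\omega).
\]
For the Ising model, the area measures in $h$ and in $\lambda=e^h$ are locally comparable. \qed

\subsection{Proof of Theorem \ref{thm:weighted}}

Apply the previous sections with $h_*=h$ and $\beta_0=\beta/2$. Proposition~\ref{prop:zeros} with all $k_v=1$ gives the following statement, for $h'\in N$, $\beta'\ge\beta_0$ and small $\tau$.

\smallskip
\noindent$(*)$ \emph{If a member of $\WW_{\beta'}$ has a zero with all fields in $h'+\tau B$, then $(h',\beta'+\tau)\in\ZZ_\WW$.}
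\smallskip

(1) For small $\tau$ we have $(h-\tau\gamma,\beta+\tau)\notin\ZZ_\WW$. By $(*)$, no member of $\WW_\beta$ has a zero with fields in $B(h,c\tau)$. Given $G\in\WW_\beta\cap\GG_\Delta$, the edge weights $1+\zeta(e^{t_e}-1)$ define a member of $\WW_\beta$ for every $\zeta\in[0,1]$. Applying Lemma~\ref{lem:pair} to each edge, with radius $c\tau/(2\Delta)$, gives a zero-free complex neighborhood of $[0,1]$ that does not depend on $G$. We conclude with Lemma~\ref{lem:barvinok} and the polynomial recalled after it.

(2) Let $k=k_0$, and take $\tau$ small, with $e^\tau$ rational, so that $(h+k\tau\gamma,\beta-(k+2)\tau)\in\ZZ_\WW$. Then some $G_0\in\WW_{\beta-(k+1)\tau}$ has a zero in $h+k\tau B(\gamma,c/2)$. Delete its edges of coupling $0$. By Hurwitz's Theorem we may decrease the other couplings slightly to make all edge weights rational. Now apply Proposition~\ref{prop:hard} with degree bound $\lfloor\beta/\tau\rfloor$. The hard instances lie in $\WW_\beta$ and use finitely many positive couplings, so their ordinary degrees are bounded.

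(3) Suppose that $(h,\beta)\in\ZZ_\WW$. Applying $(*)$ to zeros converging to this point shows that $\ZZ_\WW$ contains the open truncated cone
\[
\{(h-\tau w,\beta+\tau):w\in B,\ 0<\tau<\tau_0\}
\]
for some $\tau_0>0$. So $(h,\beta)$ is a limit of interior points, and it is not a Lebesgue density point of $\partial\ZZ_\WW$. Since almost every field is generic, $\partial\ZZ_\WW$ has measure zero. \qed

\end{document}
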